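\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gep}{\epsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cg}{\operatorname{Cdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}
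\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Sharper bounds and exact degrees for the coefficients of \v Sapovalov elements.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the bound of Kumar--Letzter and Musson on the degrees of the coefficients of the \v Sapovalov element $\theta_{\gc,m}$. The new bound depends on how far a partition of $m\gc$ splits into partitions of multiples of $\gc$. It holds for every contragredient Lie superalgebra, every Borel subalgebra and every PBW order. For a suitable order it is the exact degree of every coefficient in types A and C. For $m=1$ it is exact for all classical Lie algebras, and for all isotropic roots of $\fgl(r,s)$ and $\osp(r,2s)$. For orthogonal Lie algebras equality can fail when $m=3$, and the problem of deciding when it holds contains the Alon--Tarsi conjecture on Latin squares.
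\end{abstract}

\begin{center}Table of Contents.\end{center}
\noindent
\ref{s1}. Introduction.\\
\ref{s2}. Outline of the Proof and Preliminary Lemmas.\\
\ref{s3}. Proof of Theorem \ref{bound}.\\
\ref{s4}. Proof of Theorem \ref{lead}.\\
\ref{s5}. Powers of \v Sapovalov elements.\\
\ref{s6}. Proof of Theorem \ref{exact}.\\
\ref{s7}. An orthogonal example.

\section{Introduction.}\label{s1}
The ground field $\mathtt k$ is algebraically closed of characteristic zero. For a simple Lie algebra, every nonzero map between Verma modules is a composite of elementary maps, each attached to a positive root $\gc$ and a positive integer $m$. The elementary maps are given by the elements $\theta_{\gc,m}$ of \v Sapovalov \cite{Sh}. In a PBW basis we have $\theta_{\gc,m}=\sum_\pi e_{-\pi}H_\pi$, where $\pi$ runs over the partitions of $m\gc$ into positive roots and $H_\pi$ is a polynomial in the highest weight.

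The main theorem of Musson's paper \cite{M13} states that
\begin{equation}\label{old}
|\pi|+\deg H_\pi\le m\hgt\gc ,
\end{equation}
and that the coefficient of $e_{-\gc}^m$ has degree $m(\hgt\gc-1)$, with an explicit leading term. It covers simple Lie algebras, and certain roots and Borel subalgebras of contragredient Lie superalgebras. As noted in \cite{M17}, the Lie algebra case goes back to Kumar and Letzter \cite{KL}. Recently Musson extended \eqref{old} to the real roots of integrable symmetrizable Kac--Moody superalgebras \cite[Theorem 3.1]{M26}. We know of no better general bound.

There are also several formulas for \v Sapovalov elements, using complex powers \cite{MFF}, extremal projectors \cite{Zh}, and the inverse \v Sapovalov form \cite{Mud22,Mud23}. In type A there are explicit expansions \cite{M13,M22}. Musson observed in \cite[Section 1.2]{M17} that \eqref{old} is an equality in type A and in some small examples, and proposed a closer study of when such bounds are attained.

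The purpose of this paper is to replace \eqref{old} by a stronger inequality, valid without hypotheses on the root or the Borel subalgebra, and to investigate when the new inequality gives the exact degree.

\subsection{Preliminaries.}
Let $\fg$ be a finite dimensional contragredient Lie superalgebra as in \cite{M12}. Simple Lie algebras are included, and in type A we use $\fgl(r,s)$. Fix any triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$, with positive roots $\Delta^+$, simple roots $\Pi$, root lattice $Q$ and Weyl vector $\rho$. Fix a nondegenerate invariant form on $\fg$. For $\eta\in\fh^*$ let $h_\eta\in\fh$ be the function $\gl\mapsto(\gl,\eta)$. Choose root vectors with $(e_\ga,e_{-\ga})=1$ for $\ga\in\Delta^+$, so that $[e_\ga,e_{-\ga}]=h_\ga$. The Verma module $M(\gl)$ has highest weight vector $v_\gl$.

A \emph{partition} of $\eta$ is a multiset $\pi$ of positive roots, called its \emph{parts}, which has sum $\eta$ and in which no odd root is repeated. We write $\bP(\eta)$ for the set of partitions of $\eta$, $|\pi|$ for the number of parts, and $\pi(\ga)$ for the multiplicity of $\ga$. Fix any order on $\Delta^+$, and let $e_{-\pi}$ be the ordered product of the $e_{-\ga}^{\pi(\ga)}$. These monomials form a basis of $U(\fn^-)$. (For an odd non-isotropic root $\delta$ we thus use $e_{-2\delta}$ where \cite{M13} uses $e_{-\delta}^2$.)

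Call $(\gc,m)$ \emph{admissible} if $\gc\in\Delta^+$, $\gc/2$ is not a root, and $m$ is a positive integer, which is $1$ if $\gc$ is isotropic and odd if $\gc$ is odd. Inspection of the root systems shows that then $Q\cap\mathtt k\gc=\mathbb Z\gc$. Set
\[
\cH=\cH_{\gc,m}=\{\gl\in\fh^*\mid(\gl+\rho,\gc)=m(\gc,\gc)/2\},
\]
and let $\cO(\cH)$ be the ring of polynomial functions on $\cH$, with $\deg0=-\infty$. A \emph{\v Sapovalov element} for $(\gc,m)$ is a nonzero element
\[
\theta=\sum_{\pi\in\bP(m\gc)}e_{-\pi}H_\pi,\qquad H_\pi\in\cO(\cH),
\]
such that $\fn^+\theta(\gl)v_\gl=0$ for all $\gl\in\cH$. We impose no normalization. In \cite{M13} one requires $H_{\pi^0}=1$, where $\pi^0$ is the partition into simple roots; for a general Borel subalgebra this is not always possible.

Let $\pi^*$ be the unique partition of $m\gc$ whose parts are all proportional to $\gc$. Then $e_{-\pi^*}$ is a nonzero multiple of $e_{-\gc}^m$.

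\subsection{Main Results.}
For $\pi\in\bP(m\gc)$, let $\nu(\pi)$ be the largest number of nonempty blocks into which $\pi$ can be divided so that the sum of each block is a multiple of $\gc$. Thus $1\le\nu(\pi)\le m$.

\begin{theorem}\label{bound}
For every admissible pair $(\gc,m)$ there is a \v Sapovalov element, unique up to multiplication by a rational function on $\cH$. Its coefficient $H_{\pi^*}$ is nonzero, and if $d=\deg H_{\pi^*}$, then for all $\pi\in\bP(m\gc)$
\begin{equation}\label{new}
|\pi|+\deg H_\pi\le d+\nu(\pi).
\end{equation}
\end{theorem}

In the setting of \eqref{old} we have $d=m(\hgt\gc-1)$, so \eqref{new} becomes
\[
|\pi|+\deg H_\pi\le m\hgt\gc-\bigl(m-\nu(\pi)\bigr).
\]
The inequality also holds for Kac--Moody superalgebras; see Remark \ref{KM}.

\begin{corollary}\label{top}
The only coefficient of degree $d$ is $H_{\pi^*}$. Its degree and leading term do not depend on the order on $\Delta^+$.
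\end{corollary}
\begin{proof}
If $\pi\ne\pi^*$ then $\nu(\pi)<|\pi|$. A change of order adds to $H_{\pi^*}$ a linear combination of the other coefficients.
\end{proof}

Next we find all the terms of total degree $d+m$. Leading terms of elements of $\cO(\cH)$ are polynomials on $\gc^\perp=\{\gl\mid(\gl,\gc)=0\}$. Let $K$ be the field of rational functions on $\gc^\perp$. Let $\overline H_\pi\in K$ be the part of $H_\pi$ of degree $d+m-|\pi|$, which may be zero. Write $x_\ga$ and $x^\pi$ for the symbols of $e_{-\ga}$ and $e_{-\pi}$ in the supersymmetric algebra $S(\fn^-)$.

\begin{theorem}\label{lead}
Suppose $\gc$ is even or $m=1$. There is an element $P_\gc\in K\otimes S(\fn^-)$, independent of $m$ and given explicitly by \eqref{route}, such that
\[
\sum_\pi\overline H_\pi x^\pi=\overline H_{\pi^*}P_\gc^{\,m}.
\]
Hence if $\nu(\pi)=m$, equality holds in \eqref{new} if and only if $x^\pi$ occurs in $P_\gc^{\,m}$.
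\end{theorem}

For the classical algebras we use the usual coordinates $\gep_i$, recalled in Section \ref{s6}.

\begin{theorem}\label{exact}
We have $\deg H_\pi=d+\nu(\pi)-|\pi|$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $m=1$, $\fg=\fgl(r,s)$ or $\osp(r,2s)$, and $\gc$ is not twice a weight of the natural module. The Borel subalgebra, the order and $\pi$ are arbitrary.
\item[\rm(b)] $\fg$ is a classical Lie algebra and $\gc$ is $\gep_a-\gep_b$, $\gep_a$ or $2\gep_a$. The order, $m$ and $\pi$ are arbitrary.
\item[\rm(c)] $\fg=\fsp(2n)$, $\gc=\gep_a+\gep_b$ with $a<b$, and the roots $\gep_i-\gep_j$ come first in the order, arranged lexicographically. Here $m$ and $\pi$ are arbitrary.
\item[\rm(d)] $m=1$, $\fg$ is any simple Lie algebra, and the parts of $\pi$ are linearly independent. The order is arbitrary.
\end{itemize}
\end{theorem}

For $m\ge2$ this lets us answer Musson's question for all simple Lie algebras.

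\begin{corollary}\label{class}
Let $\fg$ be a simple Lie algebra, $m\ge2$ and $H_{\pi^0}=1$. Equality holds in \eqref{old} for all $\pi$ if and only if the simple roots occurring in $\gc$ span a subsystem of type A or C, and $\gc$ is the highest root of this subsystem.
\end{corollary}

It is natural to hope that \eqref{new} is always an equality for Lie algebras. This is false. Let $G$ be an oriented simple graph with vertices $3,\dots,n$ and $m\ge1$ edges, and let $o_i$ be the outdegree of $i$. Let $\pi_G$ be the partition of $m(\gep_1+\gep_2)$ which has the three parts $\gep_1-\gep_i$, $\gep_2-\gep_j$, $\gep_i+\gep_j$ for each edge $i\to j$. Then $\nu(\pi_G)=m$.

\begin{theorem}\label{AT}
Let $\fg=\fso(2n)$ or $\fso(2n+1)$ and $\gc=\gep_1+\gep_2$. For any order on $\Delta^+$, equality holds in \eqref{new} for $\pi_G$ if and only if $\prod_i z_i^{o_i}$ occurs in the graph polynomial $\prod_{i\to j}(z_i-z_j)$.
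\end{theorem}

An oriented triangle gives strict inequality for $\fso(10)$ with $m=3$. For another family of graphs, equality is equivalent to the Alon--Tarsi conjecture; see Example \ref{latin}.

\begin{rems}
(a) Let $\fg=\fso(5)$, $\gc=\gep_1$, $m=2k$, and let $\pi$ consist of $k$ copies of each of $\gep_1\pm\gep_2$. Then \eqref{old} gives $\deg H_\pi\le2k$, while the true degree is $k$. In $G_2$ with short simple root $\ga$, take $\gc=2\ga+\gb$, $m=3$ and $\pi=\{3\ga+\gb,3\ga+2\gb\}$. Then \eqref{old} gives the bound $7$, which exceeds $d=6$, while \eqref{new} gives $5$.

(b) When $\Pi$ contains an odd non-isotropic root and $m=1$, a second theorem of \cite{M13}, in the form given in \cite{M17}, states that $\cg(\pi)+2\deg H_\pi\le2d+\cg(\pi^*)$. Here $\cg(\pi)=2|\pi|-o(\pi)$, and $o(\pi)$ is the number of odd parts. Since $o(\pi)\ge o(\pi^*)$, our inequality implies this one, and improves it whenever $o(\pi)>o(\pi^*)$.

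(c) We have not decided whether \eqref{new} is an equality for all $\pi$ when $m=1$ and $\fg$ is an exceptional Lie algebra. Theorem \ref{lead} reduces this to a finite computation. We also do not compute $d$ in cases where it is not already known.
\end{rems}

\section{Outline of the Proof and Preliminary Lemmas.}\label{s2}
The proofs of \eqref{old} in \cite{M13,M26} follow $\theta$ through a sequence of simple reflections. We do not use reflections. Instead we compare degrees in the equations $e_\ga\theta v_\gl=0$ for all positive roots $\ga$, in the spirit of \v Sapovalov's computation of the leading term of his determinant. The point is to attach the right weight to each partition.

Fix an affine subspace $\cA$ of $\fh^*$, and let $L$ be the group of all $\eta\in Q$ such that $h_\eta$ is constant on $\cA$. If $\cA=\cH$, then $L=\mathbb Z\gc$. Let $\pi$ be a nonempty finite multiset of elements of $Q$ with sum in $L$. Let $\nu(\pi)$ be the largest number of nonempty blocks with sums in $L$ into which $\pi$ can be divided, and set
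\[
\kappa(\pi)=|\pi|-\nu(\pi).
\]
To \emph{merge} two members of a multiset is to replace them by their sum. We write $\gs\preceq\tau$ if $\gs$ is obtained from $\tau$ by a sequence of merges, possibly empty.

\begin{lemma}\label{merge}
If $\gs$ is obtained from $\tau$ by one merge, then $\kappa(\tau)-1\le\kappa(\gs)\le\kappa(\tau)$.
\end{lemma}
\begin{proof}
A division of $\gs$ into blocks gives a division of $\tau$ with the same number of blocks. A division of $\tau$ gives one of $\gs$ after uniting at most two blocks. Thus $\nu(\tau)-1\le\nu(\gs)\le\nu(\tau)$, while $|\gs|=|\tau|-1$.
\end{proof}

A product of negative root vectors is \emph{straightened} by repeatedly replacing an adjacent pair $zy$ which is out of order by $\pm yz+[z,y]$, and the square of an odd vector $y$ by $[y,y]/2$. Each bracket is a merge. So if the factors correspond to the multiset $\tau$, the result is a linear combination of the $e_{-\gs}$ with $\gs\preceq\tau$.

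Now let $\tau$ be a partition and $e_{-\tau}=y_1\cdots y_k$, where $y_i$ has weight $-\gb_i$. In $e_\ga y_1\cdots y_kv_\gl$ move $e_\ga$ to the right, and keep moving any bracket that lies in $\fn^+$. This gives
\begin{equation}\label{expand}
e_\ga e_{-\tau}v_\gl=\sum_S\pm T_Sv_\gl ,
\end{equation}
summed over certain nonempty sets $S=\{i_1<\dots<i_s\}$. Here $T_S$ is obtained from $y_1\cdots y_k$ by deleting $y_{i_1},\dots,y_{i_{s-1}}$ and replacing $y_{i_s}$ by
\[
z_S=[\dots[[e_\ga,y_{i_1}],y_{i_2}],\dots,y_{i_s}],
\]
which lies in $\fh$ or in $\fn^-$. We write $\gb_S=\sum_{i\in S}\gb_i$, and $\tau\setminus S$ for the multiset of the remaining $\gb_i$.

\begin{lemma}\label{key}
Let $\eta\in L$ and $\pi\in\bP(\eta)$. Let $\ga$ be a part of $\pi$, and let $\gs$ be $\pi$ with one copy of $\ga$ removed. For $\tau\in\bP(\eta)$, let $a_\tau(\gl)$ be the coefficient of $e_{-\gs}v_\gl$ in $e_\ga e_{-\tau}v_\gl$. Then $a_\tau$ is a polynomial of degree at most one, and the following hold.
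\begin{itemize}
\item[\rm(a)] $a_\pi=\pm\pi(\ga)h_\ga+{}$a constant.
\item[\rm(b)] If $\tau\neq\pi$ and $a_\tau$ is not constant, then $\kappa(\tau)\ge\kappa(\pi)$ and $|\tau|>|\pi|$.
\item[\rm(c)] If $a_\tau\ne0$, then $\kappa(\tau)\ge\kappa(\pi)-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a term of \eqref{expand} which contributes to $a_\tau$.

Suppose first that $z_S\in\fh$, so $\gb_S=\ga$. Deleting factors from an ordered monomial leaves it ordered. Hence $T_Sv_\gl=(\gl(z_S)+c)e_{-(\tau\setminus S)}v_\gl$ for a constant $c$, and $\tau\setminus S=\gs$. Therefore $\pi\preceq\tau$, and $\kappa(\tau)\ge\kappa(\pi)$ by Lemma \ref{merge}. If $|S|\ge2$ then $|\tau|>|\pi|$. If $|S|=1$ then $\tau=\pi$ and $z_S=h_\ga$. There are $\pi(\ga)$ terms of this last kind. They have the same sign, since $\pi(\ga)>1$ forces $\ga$ to be even.

Suppose next that $z_S\in\fn^-$, with weight $-\gb$, where $\gb=\gb_S-\ga$. The contribution is a constant, and $\gs\preceq(\tau\setminus S)\cup\{\gb\}$. Let $\gb'$ be the part of $\gs$ into which $\gb$ is merged, and let $\pi'$ be obtained from $\pi$ by merging $\ga$ with $\gb'$. Since $\ga+\gb=\gb_S$, we have $\pi'\preceq\tau$. By Lemma \ref{merge}, $\kappa(\tau)\ge\kappa(\pi')\ge\kappa(\pi)-1$.

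All the assertions follow from these two cases.
\end{proof}

\section{Proof of Theorem \ref{bound}.}\label{s3}
We prove a more general statement, which is needed again in Section \ref{s5}.

\begin{theorem}\label{general}
Let $0\neq\eta\in L$, and let $Y$ be a set of positive roots disjoint from $L$. Suppose that $\theta=\sum_{\pi\in\bP(\eta)}e_{-\pi}H_\pi$ is nonzero, with $H_\pi\in\cO(\cA)$, and that $e_\ga\theta(\gl)v_\gl=0$ for all $\ga\in Y$ and $\gl\in\cA$. Then the maximum of $\deg H_\pi+\kappa(\pi)$ is attained at a partition with no part in $Y$.
\end{theorem}
\begin{proof}
Among the partitions attaining the maximum, consider those for which $\kappa$ is smallest. Among these choose $\pi$ with $|\pi|$ largest. Suppose $\pi$ has a part $\ga\in Y$. With the notation of Lemma \ref{key} we have
\begin{equation}\label{rel}
\sum_\tau a_\tau H_\tau=0\quad\text{in }\cO(\cA).
\end{equation}
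Since $\ga\notin L$, Lemma \ref{key}(a) shows that $a_\pi H_\pi$ has degree $\deg H_\pi+1$. We claim that every other term of \eqref{rel} has degree at most $\deg H_\pi$, which is a contradiction.

Let $\tau\ne\pi$, and suppose $a_\tau$ is not constant. If $\deg H_\tau\ge\deg H_\pi$, then by Lemma \ref{key}(b) the partition $\tau$ attains the maximum, $\kappa(\tau)=\kappa(\pi)$, and $|\tau|>|\pi|$. This contradicts the choice of $\pi$. So $\deg a_\tau H_\tau\le\deg H_\pi$.

Suppose instead that $a_\tau$ is a nonzero constant. If $\deg H_\tau>\deg H_\pi$, then by Lemma \ref{key}(c) the partition $\tau$ attains the maximum and $\kappa(\tau)=\kappa(\pi)-1$. This again contradicts the choice of $\pi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Apply Theorem \ref{general} with $\cA=\cH$ and $Y=\Delta^+\setminus\mathbb Z\gc$. The only partition of $m\gc$ with no part in $Y$ is $\pi^*$, and $\kappa(\pi^*)=0$. Hence $H_{\pi^*}\ne0$ and $\deg H_\pi+\kappa(\pi)\le d$, which is \eqref{new}. If $\theta'$ is another \v Sapovalov element, the coefficient of $e_{-\pi^*}$ in $\theta H'_{\pi^*}-\theta'H_{\pi^*}$ vanishes, so this element is zero. This gives uniqueness.

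Existence is standard. By the Jantzen sum formula \cite[Theorem 10.3.1]{M12}, the sum of the characters of the proper terms of the Jantzen filtration of $M(\gl)$ has one summand for each admissible pair $(\ga,n)$ with $\gl\in\cH_{\ga,n}$. This summand is a character with highest weight $\gl-n\ga$. For $\gl$ in a Zariski dense subset of $\cH$ only the pair $(\gc,m)$ occurs, so $M(\gl)$ has a highest weight vector of weight $\gl-m\gc$. The linear equations defining $\theta$ therefore have a nonzero solution over the function field of $\cH$. Now clear denominators.
\end{proof}

\begin{rem}\label{KM}
The proof of Theorem \ref{general} applies to any symmetrizable Kac--Moody superalgebra. Let the parts of a partition range over a basis of $\fn^-$ consisting of root vectors, let $e_\ga$ range over the dual basis of $\fn^+$, and apply merging to the weights. Thus \eqref{new} holds for all the real roots considered in \cite{M26}. It also holds for imaginary roots, if block sums are allowed to be rational multiples of $\gc$, and $d$ denotes the largest degree of a coefficient whose parts are all proportional to $\gc$.
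\end{rem}

\section{Proof of Theorem \ref{lead}.}\label{s4}
Let $R=K\otimes S(\fn^-)$ and $\overline\theta=\sum_\pi\overline H_\pi x^\pi\in R$. In this section $h_\eta$ is regarded as an element of $K$. For $\eta\in Q$ it is zero exactly when $\eta\in\mathbb Z\gc$.

\medskip\noindent\emph{Step 1. The equations for $\overline\theta$.}
For $\ga\in\Delta^+$, let $D_\ga$ be the $K$-linear superderivation of $R$ such that $D_\ga x_\ga=h_\ga$, $D_\ga x_\gb=[e_\ga,e_{-\gb}]$ if $\gb-\ga\in\Delta^+$, and $D_\ga x_\gb=0$ otherwise. Give $e_{-\gs}H$ total degree $|\gs|+\deg H$. By \eqref{new}, $\theta$ has total degree at most $d+m$. In \eqref{expand}, the terms with $|S|\ge2$, the constants produced by moving $z_S\in\fh$ to the right, and the brackets produced by straightening all have total degree less than $|\tau|$. The remaining terms have symbol $D_\ga x^\tau$. Taking the part of total degree $d+m$ in $e_\ga\theta v_\gl=0$ gives
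\begin{equation}\label{inv}
D_\ga\overline\theta=0\qquad(\ga\in\Delta^+).
\end{equation}

\noindent\emph{Step 2. A normal form.}
Define $h\in K\otimes\fh$ by $\eta(h)=h_\eta$ for all $\eta\in\fh^*$. Let $\mathcal X$ be the set of even elements of $h+R\otimes\fn^+$. For $X'\in\mathcal X$ and $F\in R$, let $F(X')\in R$ be obtained from $F$ by substituting $(X',e_{-\gb})$ for $x_\gb$. If
\[
X=h+x,\qquad x=\sum_{\gb\in\Delta^+}x_\gb\otimes e_\gb ,
\]
then $F(X)=F$.

Let $Z=r\otimes e_\ga$ be even and $X_t=\exp(t\ad Z)X'$. Invariance of the form gives $\frac d{dt}(X_t,y)=-r(X_t,[e_\ga,y])$ for $y\in\fn^-$. Also $(X_t,\fn^+)=0$ and $(X_t,h_\ga)=h_\ga$. Hence $\frac d{dt}F(X_t)=-r(D_\ga F)(X_t)$. By \eqref{inv}, $\overline\theta(X')$ is unchanged when $\exp(\ad Z)$ is applied to $X'$.

If $\ga\notin\mathbb Z\gc$, then $\exp(\ad Z)$ changes $X'$ by $-h_\ga r\otimes e_\ga$ and by terms of greater height. So we can remove the components of $X$ along all such $\ga$, in order of increasing height. We obtain a product $g$ of exponentials such that
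\begin{equation}\label{nf}
g^{-1}Xg=h+P_\gc\otimes e_\gc+P'\otimes e_{2\gc}
\end{equation}
with $P_\gc,P'\in R$. The last term is present only if $2\gc$ is a root. This construction does not involve $m$. Since $\gc$ is even or $m=1$, we have $x^{\pi^*}=x_\gc^m$. Evaluating $\overline\theta$ at \eqref{nf} now gives $\overline\theta=\overline H_{\pi^*}P_\gc^{\,m}$.

\medskip\noindent\emph{Step 3. A formula for $P_\gc$.}
Let $V$ be a finite dimensional weight module and $v\in V$ a vector of weight $\mu$. Let $u_\eta$ be the component of $u=gv$ in $R\otimes V^{\mu+\eta}$, so $u_0=v$. By \eqref{nf},
\[
(X-\mu(h))u=g(P_\gc\otimes e_\gc+P'\otimes e_{2\gc})v .
\]
Comparing components gives $h_\eta u_\eta=-(xu)_\eta$ for $0<\eta<\gc$, and $(xu)_\gc=(P_\gc\otimes e_\gc)v$. Solving recursively, we find
\begin{equation}\label{route}
(P_\gc\otimes e_\gc)v=\sum_{\gb_1+\dots+\gb_k=\gc}
\frac{(-1)^{k-1}(x_{\gb_k}\otimes e_{\gb_k})\cdots(x_{\gb_1}\otimes e_{\gb_1})v}
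{h_{\gb_1}h_{\gb_1+\gb_2}\cdots h_{\gb_1+\dots+\gb_{k-1}}},
\end{equation}
summed over all sequences of positive roots with sum $\gc$. This determines $P_\gc$ whenever $e_\gc v\ne0$, and completes the proof. \hfill$\Box$

\begin{rem}
For Lie algebras, \eqref{route} is the commutative form of Mudrov's sum over routes in a Hasse diagram \cite{Mud23}. A different description of leading terms, which proceeds one simple reflection at a time and is also multiplicative in $m$, is given in \cite{M26}.
\end{rem}

\section{Powers of \v Sapovalov elements.}\label{s5}
To reach the partitions with $\nu(\pi)<m$ we use a factorization due to Zhelobenko \cite{Zh} and Mudrov \cite{Mud22,Mud23}. We give a short proof of the form that we need.

\begin{lemma}\label{factor}
Let $\fg$ be a simple Lie algebra and $\gb$ a simple root, with fundamental weight $\omega$. Suppose $\gc=w\gb$, where $w$ is a product of simple reflections other than $s_\gb$. Let $\theta$ be a \v Sapovalov element for $(\gc,1)$, and for $\gl\in\cH_{\gc,m}$ set $\gl_i=\gl-i\gc+(2i+1-m)\omega$. Then $\gl_i\in\cH_{\gc,1}$, and
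\[
\Theta(\gl)=\theta(\gl_{m-1})\cdots\theta(\gl_1)\theta(\gl_0)
\]
is a \v Sapovalov element for $(\gc,m)$.
\end{lemma}
\begin{proof}
Since $w\omega=\omega$ we have $(\omega,\gc^\vee)=1$, and so $\gl_i\in\cH_{\gc,1}$. Also $\Theta\ne0$, because $U(\fn^-)\otimes\cO(\cH_{\gc,m})$ is a domain.

Let $\ga\ne\gb$ be simple, and write $[e_\ga,\theta(\gl_i)]=u'+u''h_\ga$ with $u',u''\in U(\fn^-)$. Since $e_\ga\theta(\gl_i)v_{\gl_i}=0$, we have $u'+\gl_i(h_\ga)u''=0$. Now $\gl_i$ and $\gl-i\gc$ agree on $h_\ga$. So if a vector $z$ of weight $\gl-i\gc$ is killed by $e_\ga$, then so is $\theta(\gl_i)z$. By induction $e_\ga\Theta(\gl)v_\gl=0$. The same equation follows for every $\ga$ in the set $Y$ of positive roots not involving $\gb$.

The element $w$ permutes $\Delta^+\setminus Y$, and $m\gb$ has only one partition. Hence $\pi^*$ is the only partition of $m\gc$ with no part in $Y$. By Theorem \ref{general}, any nonzero solution of the equations $e_\ga\Theta v_\gl=0$, $\ga\in Y$, has a nonzero coefficient at $\pi^*$. Any two solutions are therefore proportional over the function field of $\cH_{\gc,m}$, and one of them is a \v Sapovalov element.
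\end{proof}

\section{Proof of Theorem \ref{exact}.}\label{s6}
Until Subsection \ref{other}, let $\fg$ be $\fgl(r,s)$ or $\osp(r,2s)$, with natural module $V$. The classical Lie algebras are included. For any Borel subalgebra we can label the weights of $V$, regardless of parity, as
\[
\gep_1>\dots>\gep_n\qquad\text{or}\qquad
\gep_1>\dots>\gep_n>(0)>-\gep_n>\dots>-\gep_1 ,
\]
so that each positive root is the difference of a weight and a smaller weight. The weight $0$ occurs only for $\osp(r,2s)$ with $r$ odd. The weight spaces are one dimensional, and $e_\gb V^\mu=V^{\mu+\gb}$ whenever $\gb$ is a root and $\mu$, $\mu+\gb$ are weights. Set $t_i=h_{\gep_i}\in K$.

Regard a part $\gep_i-\gep_j$ as an arrow $i\to j$, and call the other parts \emph{terminal}. The terminal part $\gep_i$ has one \emph{end} $i$, and $\gep_i+\gep_j$ (with $i\le j$) has two ends $i,j$. The arrows form no oriented cycle, so counting arrows at each vertex gives the following.
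\begin{itemize}
\item A partition of $m(\gep_a-\gep_b)$ has no terminal part, and splits into $m$ paths from $a$ to $b$.
\item In a partition of $\gep_{a_1}+\dots+\gep_{a_k}$ the arrows split into $k$ paths, possibly empty. One path starts at each of $a_1,\dots,a_k$, and one finishes at each end of each terminal part.
\end{itemize}

Write $\gc=\gep_a-\mu$, where $\mu$ is $\gep_b$, $0$ or $-\gep_b$, with $a\le b$. A \emph{route} for $\pi\in\bP(\gc)$ is a sequence of weights $\mu=\mu_0<\mu_1<\dots<\mu_k=\gep_a$ whose successive differences are the parts of $\pi$. The splitting into paths shows that every $\pi$ has a route. By \eqref{route}, the coefficient of $x^\pi$ in $P_\gc$ is
\begin{equation}\label{rsum}
\sum_{\text{routes}}c\prod_{0<j<k}(h_{\mu_j}-h_\mu)^{-1},
\end{equation}
where each $c$ is a nonzero constant depending on the route.

\subsection{The case $m=1$.}
We prove (a). By Theorem \ref{lead} we must show that \eqref{rsum} is nonzero. A route is determined by the set of weights that it visits. For $i\ne a,b$, the number of visits to $\{\gep_i,-\gep_i\}$ is half the sum of the absolute values of the $\gep_i$-coordinates of the parts. So this number depends only on $\pi$.

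If $\mu=\gep_b$ or $0$, no negative weight is visited. The route is then unique, and we are done.

Suppose $\mu=-\gep_b$, so that $a<b$ by hypothesis. The partition also determines whether $\gep_b$ and $0$ are visited. Let $I$ be the set of $i\ne a,b$ such that exactly one of $\pm\gep_i$ is visited. Apart from constants and a common nonzero factor, the terms of \eqref{rsum} are products $\prod_{i\in I}(t_b\pm t_i)^{-1}$, and different routes give different choices of signs. The $t_i$ with $i\ne a$ are algebraically independent. So these products are linearly independent, and \eqref{rsum} is nonzero.

\subsection{Positivity.}
Now let $\fg$ be a classical Lie algebra. Rescaling root vectors does not affect degrees, so we may use the trace form and the matrices
\[
e_{\gep_i-\gep_j}=E_{i,j}-E_{-j,-i},\quad
e_{\gep_i+\gep_j}=E_{i,-j}\pm E_{j,-i},\quad
e_{\gep_i}=E_{i,0}-E_{0,-i},\quad
e_{2\gep_i}=E_{i,-i}.
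\]
Here $i<j$, the sign is $+$ for $\fsp(2n)$ and $-$ otherwise, and $E_{-j,-i}$ is omitted in type A. Each $e_{-\ga}$ is a positive rational multiple of the transpose of $e_\ga$.

\begin{lemma}\label{pos}
In cases {\rm(b)} and {\rm(c)} there is a Zariski dense set of points of $\gc^\perp$ at which every $x^\gs$, $\gs\in\bP(\gc)$, has a positive rational coefficient in $P_\gc$.
\end{lemma}
\begin{proof}
Put $t=t_a=h_\mu$. By \eqref{route}, a route contributes a product with a factor $(t-t_i)^{-1}$ for each intermediate weight $\gep_i$, and a factor $(-t-t_i)^{-1}$ for each intermediate weight $-\gep_i$. The latter occur only for $\fsp(2n)$, and include the sign of the step leading to $-\gep_i$. All these factors are positive at the rational points where $t_i<-|t|$ for $i\ne a,b$, and where in case (c) also $t>0$.
\end{proof}

If $\gc=\gep_a-\gep_b$ or $2\gep_a$, the splitting into paths shows that every $\pi\in\bP(m\gc)$ is a union of $m$ partitions of $\gc$. Thus $\nu(\pi)=m$, and $x^\pi$ occurs in $P_\gc^{\,m}$ by Lemma \ref{pos}. This proves (b) for these roots.

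\subsection{Short roots in types B and C.}
It remains to treat $\gc=\gep_a$ in $\fso(2n+1)$ and $\gc=\gep_a+\gep_b$ in $\fsp(2n)$. Lemma \ref{factor} applies, with $\gb=\gep_n$ and $\gb=\gep_a-\gep_{a+1}$ respectively.

\medskip\noindent\emph{Step 1. Reduction to straightening.}
Let $\theta=\sum e_{-\gs}G_\gs$ be a \v Sapovalov element for $(\gc,1)$, and let $d_1$ be the degree of the coefficient of $e_{-\gc}$. By Theorem \ref{lead} and Lemma \ref{pos}, $\deg G_\gs=d_1+1-|\gs|$. After multiplying $\theta$ by a scalar, we may also assume that the leading terms of all the $G_\gs$ take positive rational values at one point of $\gc^\perp$.

For $\bs=(\gs_1,\dots,\gs_m)\in\bP(\gc)^m$ set $|\bs|=\sum|\gs_i|$, and write
\[
e_{-\gs_1}\cdots e_{-\gs_m}=\sum_\pi n(\bs,\pi)e_{-\pi}.
\]
The coefficients of the element $\Theta$ of Lemma \ref{factor} are
\[
H_\pi(\gl)=\sum_{\bs}n(\bs,\pi)\prod_{i=1}^mG_{\gs_i}(\gl_{m-i}).
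\]
The product indexed by $\bs$ has degree $m(d_1+1)-|\bs|$. In particular $d=md_1$. Let $N$ be the least value of $|\bs|$ for which $n(\bs,\pi)\ne0$. It is enough to prove that
\begin{equation}\label{goal}
N\le|\pi|+m-\nu(\pi),\qquad\text{and}\qquad n(\bs,\pi)\ge0\ \text{ whenever }|\bs|=N.
\end{equation}
Indeed, the terms with $|\bs|=N$ then cannot cancel, so $\deg H_\pi=d+m-N\ge d+\nu(\pi)-|\pi|$. The opposite inequality is \eqref{new}.

We use the following observation. Suppose $\pi$ is obtained from the union of the $\gs_i$ by merging some disjoint pairs of parts, each of which is out of order in $e_{-\gs_1}\cdots e_{-\gs_m}$. During straightening each pair must be interchanged at some point. Taking the bracket at exactly these points produces a term in $e_{-\pi}$.

\medskip\noindent\emph{Step 2. Type B.}
No vector $e_{-\gep_i-\gep_j}$ occurs in $\theta$. Change the signs of these vectors if necessary, so that $[e_{-\gep_j},e_{-\gep_i}]$ is a positive multiple of $e_{-\gep_i-\gep_j}$ whenever $\gep_i$ precedes $\gep_j$.

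Let $q$ be the number of parts of $\pi$ of the form $\gep_i+\gep_j$. Then $\pi$ has $m-q$ terminal parts, and every block contains one, so $\nu(\pi)\le m-q$. In straightening, a bracket of two short root vectors increases the number of factors of the form $e_{-\gep_i-\gep_j}$ by one, and no other bracket changes it. Hence $n(\bs,\pi)\ne0$ implies $|\bs|\ge|\pi|+q$. If $|\bs|=|\pi|+q$, only brackets of two short root vectors are used, so every contribution to $n(\bs,\pi)$ is positive.

Now replace each part $\gep_i+\gep_j$ of $\pi$ by $\gep_i$ and $\gep_j$. The splitting into paths divides the result into $m$ partitions of $\gc$. Arrange these so that each of the $q$ new pairs is out of order. By the observation above, $N=|\pi|+q$, and \eqref{goal} follows.

\medskip\noindent\emph{Step 3. Type C.}
Matrix multiplication shows that, for $i<j$, the brackets
\[
[e_{-(\gep_j-\gep_k)},e_{-(\gep_i-\gep_j)}]\quad\text{and}\quad
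[e_{-(\gep_j+\gep_k)},e_{-(\gep_i-\gep_j)}]
\]
are positive multiples of $e_{-(\gep_i-\gep_k)}$ and $e_{-(\gep_i+\gep_k)}$ respectively. For the order in (c), these are exactly the nonzero brackets that arise in straightening. So every contribution to every $n(\bs,\pi)$ is positive.

Divide $\pi$ into $\nu(\pi)$ blocks, and consider one block. Group each of its terminal parts with the two paths that finish there. Each group has sum $2\gep_a$, $\gc$ or $2\gep_b$, and the first and last kinds occur equally often. The block cannot be divided further. So either it is a partition of $\gc$, or it is the union of a partition $\pi_a$ of $2\gep_a$ and a partition $\pi_b$ of $2\gep_b$. There are $m-\nu(\pi)$ blocks of the second kind.

Take such a block, and one of the two paths in $\pi_a$. This path does not visit $b$, since otherwise moving its initial segment from $a$ to $b$ into $\pi_b$ would divide the block. Let $i$ be its last vertex less than $b$. The part following $i$ is either an arrow $\gep_i-\gep_j$ with $j>b$, or the terminal part $\gep_i+\gep_j$. Split this part as $\ga'+\ga''$, where $\ga'=\gep_i-\gep_b$ and $\ga''=\gep_b\mp\gep_j$. Let $\gs'$ consist of $\pi_b$, $\ga'$, and the segment of the path from $a$ to $i$. Let $\gs''$ consist of $\ga''$ and the remaining parts of the block. Both are partitions of $\gc$, and the pair $\ga'',\ga'$ is out of order in $e_{-\gs''}e_{-\gs'}$.

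Doing this for every block of the second kind gives $\bs$ with $|\bs|=|\pi|+m-\nu(\pi)$ and $n(\bs,\pi)>0$. This proves \eqref{goal}, and completes the proof of (b) and (c).

\subsection{Arbitrary simple Lie algebras.}\label{other}
We prove (d). Number the parts $\gb_1,\dots,\gb_k$ so that every partial sum is a root; this is possible by \cite[Ch.~VI, \S1, Proposition 19]{Bo}. Use \eqref{route} with $V=\fg$ and $v\in\fh$, where $\gb_1(v)=1$ and $\gb_j(v)=0$ for $j>1$. Only the orderings of $\pi$ beginning with $\gb_1$ contribute, and the chosen ordering has a nonzero numerator.

The elements $u_j=h_{\gb_j}$, $2\le j\le k$, are algebraically independent. Since $h_\gc=0$, the denominators are, up to sign, the products
\[
u_{j_1}(u_{j_1}+u_{j_2})\cdots(u_{j_1}+\dots+u_{j_{k-1}}),
\]
one for each permutation of $2,\dots,k$. Their reciprocals are linearly independent, as we see by taking the residue at $u_{j_1}=0$ and using induction. Hence $x^\pi$ occurs in $P_\gc$. This completes the proof of Theorem \ref{exact}. \hfill$\Box$

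\begin{proof}[Proof of Corollary \ref{class}]
A \v Sapovalov element for the subalgebra defined by the simple roots occurring in $\gc$ is also one for $\fg$. So we may assume that all simple roots occur in $\gc$.

Suppose $\gc$ is the highest root in type A or C. We saw that $\nu(\pi)=m$ for all $\pi$. By Theorem \ref{exact}(b), $|\pi|+\deg H_\pi$ is independent of $\pi$, and at $\pi^0$ it equals $m\hgt\gc$.

Conversely, equality in \eqref{old} for $\pi^*$ gives $d=m(\hgt\gc-1)$. By \eqref{new} it is then enough to find, in each remaining case, a partition with $\nu(\pi)<m$.

If $\gc$ is not the highest root, then $\gc+\ga$ is a root for some simple root $\ga$. Let $\pi$ consist of $\gc+\ga$ and simple roots. No block containing $\gc+\ga$ has sum $\gc$, so $\nu(\pi)<m$.

Let $\gc$ be the highest root. It is enough to find a partition of $2\gc$ with $\nu=1$, since we can then adjoin $m-2$ copies of $\gc$. In types $B_n$ and $D_n$ with $n\ge4$, and in types $E$ and $F_4$, the root $\gc$ lies in a subsystem of type $D_4$ consisting of long roots. Choose coordinates in this subsystem so that $\gc=\gep_1+\gep_2$, and take $\{\gep_1\pm\gep_3,\gep_2\pm\gep_4\}$. These roots are positive, because their inner products with $\gc$ are positive. In type $B_3$ take $\{\gep_1\pm\gep_3,\gep_2,\gep_2\}$. In type $G_2$, where $\gc=3\ga+2\gb$, take $3\ga+\gb$ and three copies of $\ga+\gb$. In each case no sub-multiset has sum $\gc$.
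\end{proof}

\section{An orthogonal example.}\label{s7}
\begin{proof}[Proof of Theorem \ref{AT}]
By Theorem \ref{lead} we must find the coefficient of $x^{\pi_G}$ in $P_\gc^{\,m}$. Set to zero all variables except $x_{\gep_1-\gep_i}$, $x_{\gep_2-\gep_i}$ and $x_{\gep_i+\gep_j}$ with $i,j\ge3$. The partitions of $\gc$ that remain are $\{\gep_1-\gep_i,\gep_2-\gep_j,\gep_i+\gep_j\}$ with $i\ne j$. Each has the single route $-\gep_2<-\gep_j<\gep_i<\gep_1$. Put
\[
A_i=\frac{x_{\gep_1-\gep_i}}{t_2+t_i},\qquad B_i=\frac{x_{\gep_2-\gep_i}}{t_2-t_i}.
\]
With the root vectors of Section \ref{s6}, formula \eqref{route} shows that $P_\gc$ becomes
\[
-\sum_{3\le i<j}x_{\gep_i+\gep_j}(A_iB_j-A_jB_i).
\]
The coefficient of $\prod_{i\to j}x_{\gep_i+\gep_j}$ in its $m$th power is $\pm m!\prod_{i\to j}(A_iB_j-A_jB_i)$. This product is homogeneous in each pair $A_i,B_i$, and becomes the graph polynomial on setting $A_i=z_i$ and $B_i=1$. So the coefficient of $x^{\pi_G}$ is a nonzero element of $K$ times the coefficient of $\prod z_i^{o_i}$ in the graph polynomial.
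\end{proof}

\begin{example}\label{latin}
The polynomial $(z_3-z_4)(z_4-z_5)(z_5-z_3)$ has no term $z_3z_4z_5$. Thus \eqref{new} is strict for the oriented triangle, where $\fg=\fso(10)$ and $m=3$.

Now let the vertices of $G$ be the cells of an $r\times r$ array, with two cells adjacent if they share a row or a column. All degrees equal $2(r-1)$, so we can orient $G$ with every $o_i=r-1$. Up to sign, the graph polynomial is the product of the Vandermonde determinants of the rows and of the columns. A term contributing to $\prod z_i^{r-1}$ is given by an array of exponents in which every row and every column is a permutation of $0,\dots,r-1$. Its sign is a fixed sign times the product of the signs of these permutations. Hence, as observed by Alon and Tarsi \cite{AT}, the coefficient is, up to sign, the number of even Latin squares of order $r$ minus the number of odd ones.

The Alon--Tarsi conjecture asserts that this difference is nonzero for all even $r$, and to our knowledge it is open. By Theorem \ref{AT}, the conjecture for $r$ is equivalent to equality in \eqref{new} for one coefficient of $\theta_{\gc,m}$, with $\fg=\fso(2r^2+4)$ and $m=r^2(r-1)$. A determination of the degrees of all coefficients in the orthogonal types would therefore settle this conjecture.
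\end{example}

\end{document}
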